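# Dagger completions of group algebras and the linear filling radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a complete discrete valuation ring. We give a geometric necessary and sufficient condition for $V[G]\to V[G]^\dagger$ to be isocohomological. It holds for combable, asynchronously automatic and polycyclic groups, for irreducible higher-rank lattices and for Thompson's group $F$. It fails for a torsion-free one-relator group, and it can depend on the residue characteristic. We also compute the periodic cyclic homology of the rationalised dagger algebra for hyperbolic and CAT(0) groups.

## 1. Introduction

Let $V$ have uniformiser $\pi$, valuation $\nu$, residue field $\mathbb F$ and fraction field $K$. Let $G$ be a group with a symmetric generating set $S$, word length $|g|$, metric $d(g,h)=|g^{-1}h|$ and balls $G_r$. The set $S$ may be infinite. We take it finite for finitely generated groups, and compact for compactly generated locally compact groups.

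Give $A=V[G]$ the bornology generated by the modules $V[G_r]$. This is the fine bornology when $S$ is finite. Let $A^\dagger$ be the dagger completion [MM]. The map $A\to A^\dagger$ is *isocohomological* [Me1, Mu] if the base-changed bar resolution
$$A^\dagger\mathbin{\hat\otimes} A^{\otimes\bullet}\mathbin{\hat\otimes} A^\dagger\longrightarrow A^\dagger \tag{1}$$
has a bounded $V$-linear contraction. We then call $G$ *isocohomological over $V$*.

### Previous results

Mukherjee [Mu], adapting Meyer's archimedean argument [Me2], proved this property for groups with a combing of polynomial growth, such as hyperbolic groups. He also treated reductive $p$-adic groups (see Remark 5), and crossed products whose completion is the tensor product of the completions. For hyperbolic groups he reduced $\mathrm{HP}_*(A^\dagger\otimes K)$ to a truncated complex and left its computation open. These are the strongest earlier results I know of.

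Over $\mathbb C$, Ji and Ramsey [JR] characterised the analogous property, for groups of type $F_\infty$, by polynomial higher Dehn functions. Cyclic homology of rapid decay algebras is studied in [JOR] under bounds on conjugator length.

### New results

Let $X$ be a metric space with base point $o$, and let $\Lambda$ be a commutative ring. Let $\mathsf C_n(X;\Lambda)$ be free on $X^{n+1}$, with the usual boundary $\partial$. We augment by $\mathsf C_{-1}=\Lambda$, so cycles are reduced. A chain has *mesh* $\le R$ if all its simplices have diameter $\le R$. It has *radius* $\le r$ if all its vertices lie within distance $r$ of $o$.

Call $X$ *linearly acyclic over $\Lambda$* if for all $n,R\ge0$ there are $R',C$ such that, for every $r\ge1$, each $n$-cycle of mesh $\le R$ and radius $\le r$ bounds a chain of mesh $\le R'$ and radius $\le Cr$. In degree one this is a homological form of the linear extrinsic isodiametric inequality [BR].

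**Theorem A.** *$G$ is isocohomological over $V$ if and only if the following holds.*

> **(P)** *For all $n,R\geq 0$ there are $R',C$ such that, for all $r,k\ge1$, every cycle in $\mathsf C_n(G;V/\pi^k)$ of mesh $\le R$ and radius $\le r$ bounds a chain of mesh $\le R'$ and radius $\le C(r+k)$.*

*In particular, the property is a quasi-isometry invariant. It follows from linear acyclicity over $\mathbb Z$ or over $V$, and it implies linear acyclicity over $\mathbb F$. In equal characteristic it is equivalent to linear acyclicity over $\mathbb F$.*

**Theorem B.** *The following groups are isocohomological over every $V$:*

1. *combable groups, with no growth condition, and reductive $p$-adic groups;*
2. *asynchronously automatic groups, such as all Baumslag–Solitar groups;*
3. *connected Lie groups and virtually polycyclic groups;*
4. *irreducible lattices in connected semisimple Lie groups of real rank $\ge2$ with finite centre and no compact factors, such as $\mathrm{SL}_n(\mathbb Z)$ for $n\geq 3$;*
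5. *Thompson's group $F$.*

The groups $BS(1,2)$ and $\mathrm{SL}_3(\mathbb Z)$ have exponential Dehn functions [E], so they have no combing of polynomial growth.

**Theorem C.**

1. *The torsion-free one-relator group $\langle a,t\mid (tat^{-1})a(tat^{-1})^{-1}=a^2\rangle$ of Baumslag and Gersten is not isocohomological over any $V$.*
2. *For every $m\ge2$ there is a finitely presented group that is isocohomological over $V$ if and only if $m$ is invertible in $V$.*

**Theorem D.** *Let $\operatorname{char}K=0$. Let $G$ be hyperbolic, or a discrete group acting properly and cocompactly by isometries on a finite-dimensional proper CAT(0) space. Then $K[G]\to V[G]^\dagger\otimes K$ induces an isomorphism on $\mathrm{HC}_n$ for all large $n$, and on $\mathrm{HP}_*$. Thus, for $i=0,1$,*
$$\mathrm{HP}_i(V[G]^\dagger\otimes K)\cong\bigoplus_{[g]}\ \bigoplus_{j\ge0}H_{i+2j}(Z(g);K),$$
*where $[g]$ runs over the conjugacy classes of elements of finite order and $Z(g)$ is the centraliser.*

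## 2. Preliminaries

### Chains

For maps $f,g\colon X\to Y$, the prism operator
$$P(f,g)(x_0,\dots,x_n)=\sum_i(-1)^i(fx_0,\dots,fx_i,gx_i,\dots,gx_n)$$
satisfies $\partial P+P\partial=g_*-f_*$. Let $f_0,\dots,f_N$ be self-maps of $X$, with $f_0$ constant and $f_N$ fixing the vertices of a cycle $z$. Then
$$z=\partial\Big(z_0+\sum_{t<N}P(f_t,f_{t+1})z\Big) \tag{2}$$
for a chain $z_0$ whose only vertex is the value of $f_0$.

**Lemma 1.** *In each degree $n$, linear acyclicity and (P) are quasi-isometry invariants.*

*Proof.* Let $f\colon X\to Y$ be a quasi-isometry with quasi-inverse $g$. If $z$ is a cycle and $f_*z=\partial b$, then $z=\partial(g_*b+P(gf,\mathrm{id})z)$. Each operator here increases mesh and radius at most by a fixed affine function. ∎

**Lemma 2.** *Linear acyclicity over $\Lambda$ implies linear acyclicity over all commutative $\Lambda$-algebras, with constants independent of the algebra.*

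*Proof.* Define a contraction $h$ of $\mathsf C_\bullet(X;\Lambda)$ by induction on the degree. Put $h(1)=(o)$. Let $h\sigma$ be a filling of the cycle $\sigma-h\partial\sigma$ supplied by the hypothesis. Inductively, for an $n$-simplex $\sigma$ of mesh $\le R$ and radius $\le r$, with $r\geq 1$, the chain $h\sigma$ has mesh $\le R_n(R)$ and radius $\le C_n(R)r$. Now extend scalars. ∎

### Weighted modules

Let $X$ be a set with a weight $w\colon X\to[0,\infty)$, and let $\widehat{V[X]}$ be the $\pi$-adic completion of $V[X]$. Put
$$M_D(X)=\{f\in\widehat{V[X]}: f \bmod \pi^k\text{ is supported in }\{w\le Dk\}\text{ for all }k\ge1\}.$$
Let $V[X]^\dagger=\bigcup_DM_D(X)$, with the bornology generated by the $M_D(X)$. It is unchanged if $w$ is replaced by an affinely comparable weight, and $V[X]^\dagger/\pi^k=(V/\pi^k)[X]$. In particular, linear maps between such modules are determined by their values on $X$.

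The modules $N_D=M_D\cap V[X]$ satisfy $\widehat{N_D}\subseteq M_D\subseteq\widehat{N_{2D}}$. So $V[X]^\dagger$ is the completion of $V[X]$ in the bornology generated by the $N_D$. For $X=G$ with the word length and $D\in\mathbb N$, we have $N_D=\sum_j\pi^jV[G_D]^{j+1}$, and we recover $A^\dagger$.

With the sum of the weights on $X\times Y$,
$$N_D(X\times Y)\subseteq N_D(X)\otimes N_D(Y)\subseteq N_{2D}(X\times Y).$$
Hence
$$V[X]^\dagger\mathbin{\hat\otimes} V[Y]^\dagger=V[X\times Y]^\dagger. \tag{3}$$

**Lemma 3.** *A map $T\colon X\to\widehat{V[Y]}$ extends to a bounded linear map $V[X]^\dagger\to V[Y]^\dagger$ if and only if there is $C$ such that $Tx\bmod\pi^k$ is supported in $\{w\le C(w(x)+k)\}$ for all $x$ and all $k\ge1$.*

*Proof.* If the condition holds, the continuous extension of $T$ maps $M_D$ into $M_{C(D+1)}$.

Conversely, suppose $T(M_1)\subseteq M_D$, and put $m=\lceil w(x)\rceil$. Then $\pi^mx\in M_1$, so $\pi^mTx\in M_D$. Hence $Tx\bmod\pi^k$ is supported in weights at most $D(m+k)\le2D(w(x)+k)$. ∎

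## 3. Proof of Theorem A

Let $X_{n,R}\subseteq G^{n+1}$ be the set of simplices of diameter $\le R$, weighted by radius. Put $\mathsf C_n^\dagger=\varinjlim_RV[X_{n,R}]^\dagger$ and $\mathsf C^\dagger_{-1}=V$.

**Reduction.** We use a change of variables, as in [Me1]. By (3), the degree $n$ term of (1) is $\varinjlim_RV[G\times G_R^n\times G]^\dagger$. Substitute
$$(g_0,\dots,g_{n+1})\mapsto(x_0,\dots,x_n)\otimes x_{n+1},\qquad x_i=g_0\cdots g_i.$$
Bounding $|g_1|,\dots,|g_n|$ is equivalent to bounding the diameter of $(x_0,\dots,x_n)$. Under such a bound the weights on the two sides are affinely comparable. Multiplying $g_i$ with $g_{i+1}$ deletes $x_i$. So (1) is isomorphic to $(\mathsf C_\bullet^\dagger\mathbin{\hat\otimes} A^\dagger,\partial\otimes1)$.

Since $V$ is a bornological direct summand of $A^\dagger$, the group $G$ is isocohomological if and only if $\mathsf C_\bullet^\dagger$ has a bounded contraction.

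**Necessity.** Let $h$ be a bounded contraction. It maps $M_1(X_{n,R})$ into some $M_D(X_{n+1,R'})$. Let $\sigma\in X_{n,R}$ have radius $\le r$. By the proof of Lemma 3, $h\sigma$ has mesh $\le R'$, and $h\sigma\bmod\pi^k$ has radius $\le2D(r+k)$. The reduction of $h$ contracts $\mathsf C_\bullet(G;V/\pi^k)$. This gives (P).

**Sufficiency.** Assume (P). Filling a cycle modulo $\pi^k$ and then repeatedly filling the error would increase the mesh at every step. We avoid this by using (P) in two consecutive degrees.

Say that a chain in $\mathsf C_n^\dagger$ has *type* $(R,D,r)$ if it has mesh $\le R$ and, for every $k\ge1$, its reduction modulo $\pi^k$ has radius $\le D(r+k)$.

**Lemma 4.** *For all $n,R\geq 0$ and $D\ge1$ there are $R',D'$ such that, for every $r\ge0$, each $n$-cycle $z$ of type $(R,D,r)$ bounds a chain of type $(R',D',r)$.*

*Proof.* All constants below depend only on $n,R,D$. By (P) in degree $n$, for each $j\ge0$ there is a finite chain $b_j$ over $V$, of mesh $\le R_1$ and radius $\le D_1(r+2^j)$, with
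$$\partial b_j\equiv z\pmod{\pi^{2^j}}.$$
Then $b_{j+1}-b_j$ is a cycle modulo $\pi^{2^j}$, of mesh $\le R_1$ and radius $\le2D_1(r+2^j)$. By (P) in degree $n+1$, there is a finite chain $c_j$, of mesh $\le R_2$ and radius $\le D_2(r+2^j)$, with
$$\partial c_j\equiv b_{j+1}-b_j\pmod{\pi^{2^j}}.$$
We may assume $R_2\ge R_1$ and $D_2\ge D_1$.

Put $b'_j=b_j-\sum_{i<j}\partial c_i$. Then $b'_{j+1}\equiv b'_j\pmod{\pi^{2^j}}$. So the $b'_j$ converge to a chain $b$ of mesh $\le R_2$ with $\partial b=z$. Given $k$, choose $j$ with $k\le2^j<2k$. Modulo $\pi^k$ we have $b\equiv b'_j$, and $b'_j$ has radius $\le2D_2(r+k)$. ∎

Now define $h$ inductively, starting with $h(1)=(1_G)$. For an $n$-simplex $\sigma$, let $R$ be its diameter and $r$ its radius. By induction, $\sigma-h\partial\sigma$ is a cycle of type $(\tilde R,\tilde D,r)$, where $\tilde R,\tilde D$ depend only on $n,R$. Let $h\sigma$ be the filling from Lemma 4.

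Then $h\sigma$ has type $(R_n(R),D_n(R),r)$, and we may take $R_n,D_n$ nondecreasing. By Lemma 3, $h$ extends to a bounded map $\mathsf C_n^\dagger\to\mathsf C_{n+1}^\dagger$. The identity $\partial h+h\partial=1$ holds on simplices, hence everywhere.

**The remaining assertions.** Quasi-isometry invariance is Lemma 1. Linear acyclicity over $\mathbb Z$ or $V$ implies (P) by Lemma 2. The case $k=1$ of (P) is linear acyclicity over $\mathbb F$. In equal characteristic, $V$ is an $\mathbb F$-algebra by Cohen's theorem, so Lemma 2 gives the converse. ∎

**Remark 5.** For infinite $S$, the bornology on the source matters. Suppose we keep $A^\dagger$ but give $A$ the fine bornology. After the same reduction, a bounded contraction would place the bounded set $\{s-1:s\in S\}$ in $\sum_{t\in T}A^\dagger(t-1)$ for a finite set $T\subseteq G$. Reducing modulo $\pi$ gives $S\subseteq\langle T\rangle$, so $G$ would be finitely generated. The statement of [Mu] on reductive groups must therefore be read with the bounded-support bornology on the source, denoted $V[G]_K$ there. This is our convention.

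## 4. Two geometric criteria

**Lemma 6.** *Let $Y$ be a metric space whose isometry group acts coboundedly, and let $Y_r$ be the open $r$-ball about $o$. Suppose there is $C$ such that the maps $\tilde H_j(Y_r;\Lambda)\to\tilde H_j(Y_{Cr};\Lambda)$ on singular homology vanish for all $j\le n$ and $r\ge1$. Then $Y$ is linearly acyclic over $\Lambda$ in degree $n$.*

*Proof.* By coboundedness the hypothesis holds at every centre, after enlarging $C$. We use only singular simplices contained in an open ball of radius $1$. By subdivision, these compute the homology of every open subset.

By induction on $j\le n$, the hypothesis gives a chain map $\phi$ from $\mathsf C_j(Y;\Lambda)$ to these singular chains. It is the identity on points, and $\phi\sigma$ lies within $C_j(\operatorname{diam}\sigma+1)$ of the first vertex of $\sigma$.

Let $\psi$ send a singular simplex to its tuple of vertices. Its values have mesh $\le2$. Define $H\sigma$ inductively as the cone over the cycle $\sigma-\psi\phi\sigma-H\partial\sigma$ from the first vertex of $\sigma$. Then $\partial H+H\partial=1-\psi\phi$, and $H\sigma$ lies within $C'_j(\operatorname{diam}\sigma+1)$ of that vertex.

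Let $z$ be an $n$-cycle of mesh $\le R$ and radius $\le r$. By hypothesis $\phi z=\partial b$ with $b$ in $Y_{C'r}$, where $C'$ depends only on $n,R$. Then $Hz+\psi b$ is the required filling. ∎

Call a contraction $(\Phi_t)_{t\in[0,1]}$ of the space $Y$ *linear* if $d(o,\Phi_ty)\le Cd(o,y)+C$ for all $t,y$. A linear contraction gives the homological hypothesis of Lemma 6 over $\mathbb Z$ for all $n$.

The second criterion is a quantitative form of Bestvina–Brady Morse theory [BB]. Let $X$ be a locally finite CAT(0) cube complex with its $\ell^1$-metric. A *height function* $\mu\colon X\to\mathbb R$ has the form $m+x_1+\dots+x_k$, with $m\in\mathbb Z$, on each suitably parametrised cube $[0,1]^k$. Let $X^q$ be the union of the cubes on which $|\mu|\le q$.

**Lemma 7.** *Let $G$ act on $X$, preserving $\mu$ and acting cocompactly on each $X^q$. Assume that the orbit map is a quasi-isometric embedding. Assume that for each $n$ there is $q$ such that the descending links of vertices with $\mu>q$, and the ascending links of vertices with $\mu<-q$, have no reduced $\Lambda$-homology in degrees $\le n$. Then $G$ is linearly acyclic over $\Lambda$.*

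*Proof.* Fix $n$ and a vertex $o$. Choose such a $q$ with $q\ge n+1$ and $o\in X^q$. With the restricted metric, $X^q$ is quasi-isometric to $G$.

For an integer $r\geq 1$, let $X(r)$ be the union of the cubes whose vertices all lie within $r$ of $o$. It is contractible, since distance from $o$ is a height function whose descending links at vertices other than $o$ are nonempty simplices.

Let $z$ be a cellular $j$-cycle in $X^q\cap X(r)$, with $j\le n$. Write $z=\partial b$ in $X(r)$. Then $|\mu|\le q+r$ on $b$.

Suppose the maximum $t$ of $\mu$ on $b$ exceeds $q$. For a vertex $v$ of height $t$, the cubes of $b$ with top vertex $v$ define a $j$-chain in the descending link of $v$. This is a cycle because $\partial b$ misses $v$. A filling of it gives a chain $c_v$ of $(j+2)$-cubes with top vertex $v$ such that $b-\partial c_v$ misses $v$.

Replace $b$ by $b-\sum_v\partial c_v$. The maximal height drops, the radius grows by at most $n+2$, and all new vertices have height at least $t-n-2\ge0$. After at most $r$ steps we have $\mu\le q$ on $b$. The same procedure from below gives a filling of $z$ in $X^q\cap X((2n+5)r)$.

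The cubes of $X^q$ have bounded diameter, so Lemma 6 applies to $X^q$. Lemma 1 finishes the proof. ∎

## 5. Proof of Theorem B

In each case we prove linear acyclicity over $\mathbb Z$.

**(1)** A combing is a sequence of maps $f_t\colon G\to G$, with $f_0$ constant and $f_t(x)=x$ for large $t$ depending on $x$, such that
$$d(f_tx,f_ty)\le C(d(x,y)+1),\qquad d(f_tx,f_{t+1}x)\le C.$$
The set $\{f_t(1)\}$ is finite, so $|f_tx|\le C|x|+C'$. Hence the filling (2) has bounded mesh and linear radius.

A reductive $p$-adic group acts properly and cocompactly on its extended Bruhat–Tits building, so it is quasi-isometric to it. The building is CAT(0), so its geodesic contraction is linear. Apply Lemmas 6 and 1.

**(2)** By [E, §7.2], an asynchronously automatic group has edge paths $p_g\colon\{0,\dots,T_g\}\to G$ from $1$ to $g$ with two properties:

- the Hausdorff distance between $p_g$ and $p_h$ is at most $Cd(g,h)$;
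- there is a function $D$ such that $d(p_g(s),p_g(t))\le R$ implies $|s-t|\le D(R)$.

Let $z$ be a cycle of mesh $\le R$ in the $R$-neighbourhood of $p_g$. For each vertex $x$ choose $\tau(x)$ with $d(x,p_g\tau(x))\le R$. Then $\tau_*z$ has mesh $\le D(3R)$. By (2), applied to the maps $\min(\cdot,t)$, it bounds a chain $b$ in $\{0,\dots,T_g\}$ of mesh $\le D(3R)+1$. So $(p_g)_*b+P(p_g\tau,\mathrm{id})z$ fills $z$ in the same neighbourhood, with mesh bounded in terms of $R$.

Using these fillings and the first property, construct a contraction $h$ inductively as in Lemma 2. For a simplex $(x_0,\dots,x_n)$ of diameter $\le R$, its image under $h$ has mesh $\le R_n(R)$ and lies within $R_n(R)$ of $p_{x_0}$. Comparison with $p_1$ shows that $p_{x_0}$ lies in the ball of radius $C|x_0|+C'$. This proves linear acyclicity.

**(3)** A virtually polycyclic group has a finite-index subgroup that is a cocompact lattice in a connected Lie group [Ra, Chs. III–IV]. Every connected Lie group is quasi-isometric to a closed connected group $H$ of real upper triangular matrices [C1, Lemma 6.7].

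Let $\mathfrak r$ be the Lie algebra of the exponential radical $E$ of $H$. The quotient $H/E$ is simply connected and nilpotent. By [C2, §4.1], there is a vector space complement $\mathfrak v$ of $\mathfrak r$ such that, in the global coordinates $(\xi,\eta)\in\mathfrak r\times\mathfrak v$,
$$|\exp \xi\exp \eta|_H\simeq\log(1+\|\xi\|)+|\exp \eta|_{H/E}.$$
Here $\simeq$ means affinely comparable. By Guivarc'h's estimate [Gu], the last term is $\simeq\max_i\|\eta_i\|^{1/i}$ for a decomposition $\mathfrak v=\bigoplus\mathfrak v_i$. So $(\xi,\eta)\mapsto(t\xi,t\eta)$ is a linear contraction of $H$ with a left-invariant Riemannian metric. Apply Lemmas 6 and 1.

**(4)** Let $\Gamma<H$ be the lattice. Let $X=H/U$ be the symmetric space, with $U$ maximal compact. If $\Gamma$ is cocompact, use the geodesic contraction of $X$.

Otherwise we use Margulis arithmeticity [Ma]. Up to finite kernel and commensurability, $H=\operatorname{Aut}(\mathfrak h)^0$, and $\Gamma$ is the stabiliser of a lattice $\mathfrak h_{\mathbb Z}\subset\mathfrak h$ closed under brackets. The orbit map $\Gamma\to X$ is a quasi-isometric embedding by [LMR]. We retract $X$ onto a cocompact part by expanding short vectors, an idea going back to Kazhdan and Margulis.

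Give $\mathfrak h$ the $U$-invariant inner product defined by the Killing form and the Cartan involution. For $0\ne\eta\in\mathfrak h_{\mathbb Z}$ put
$$f_\eta(gU)=\log\|g^{-1}\eta\|,\qquad f=\min_\eta f_\eta.$$
The derivative of $f_\eta$ at $t=0$ along a geodesic $g\exp(t\xi)U$ is
$$-\langle[\xi,\eta'],\eta'\rangle/\|\eta'\|^2,\qquad \eta'=g^{-1}\eta. \tag{4}$$
So the $f_\eta$ are uniformly Lipschitz. The function $f$ is Lipschitz and $\Gamma$-invariant, and locally it is a minimum of finitely many $f_\eta$.

Choose $a\le f(o)$ so small that $\|\eta\|\le e^a$ implies $\|\operatorname{ad}\eta\|<1/\dim\mathfrak h$ for all $\eta\in\mathfrak h$. The set $X_0=\{f\ge a\}$ is $\Gamma$-cocompact. This follows from Mahler's criterion and the properness of $\Gamma\backslash H\to\mathrm{SL}(\mathfrak h_{\mathbb Z})\backslash\mathrm{SL}(\mathfrak h)$ [Ra, Theorem 1.13]. So $X_0$, with the restricted metric, is quasi-isometric to $\Gamma$.

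Let $\Sigma_x=\{\eta\in\mathfrak h_{\mathbb Z}\setminus 0:f_\eta(x)\le a\}$. A nonempty product of operators $\operatorname{ad}\eta$ with $\eta\in\Sigma_x$ has integral trace of absolute value less than $1$, hence trace zero. Every linear combination of such products therefore has traceless powers, and is nilpotent.

Thus $\Sigma_x$ generates a Lie algebra of ad-nilpotent elements. Such an algebra is conjugate into the algebra $\mathfrak n$ of an Iwasawa decomposition $\mathfrak h=\mathfrak u\oplus\mathfrak a\oplus\mathfrak n$, and the conjugating element can be taken in $U$. So we can write $x=gU$ with $g^{-1}\Sigma_x\subset\mathfrak n$.

Fix $\xi\in\mathfrak a$ on which all positive roots are $\le-2$. The root spaces are orthogonal, so (4) is at least $2$ for all $\eta\in\Sigma_x$. Hence, for a constant $C_0$, the convex set
$$\{v\in T_xX:\ \|v\|<C_0,\ \ df_\eta(v)>1\text{ for all }\eta\in\Sigma_x\}$$
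is nonempty for every $x$. The set $\Sigma_x$ is finite, and $\Sigma_y\subseteq\Sigma_x$ for $y$ near $x$. A partition of unity therefore gives a smooth vector field with values in these convex sets. It is bounded, so it has a complete flow $\varphi_t$.

Along the flow, $f$ has right derivative greater than $1$ whenever $f\le a$. So $f(\varphi_tx)\ge\min(a,f(x)+t)$ for $t\geq 0$. It follows that
$$\rho(x)=\varphi_{\max(0,\,a-f(x))}(x)$$
is a retraction $X\to X_0$. Since $f$ is Lipschitz and $f(o)\ge a$, we have $d(x,\rho x)\le Cd(o,x)$. The geodesic contraction followed by $\rho$ is a linear contraction of $X_0$. Apply Lemmas 6 and 1.

**(5)** The group $F$ acts on the Stein–Farley complex, a locally finite CAT(0) cube complex [Fa]. The number of feet is a positive invariant height function with cocompact sublevel complexes, and the connectivity of the descending links tends to infinity with the height [Z].

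Moving along an edge changes the number of carets in a reduced diagram by one. For elements of $F$ this number is comparable to word length [BCS]. So the orbit map is a quasi-isometric embedding, and Lemma 7 applies. ∎

## 6. Proof of Theorem C

**(1)** Write the group as
$$G=\langle a,b,t\mid bab^{-1}=a^2,\ tat^{-1}=b\rangle.$$
This is an iterated HNN extension of $\mathbb Z$ along infinite cyclic subgroups, so its Cayley $2$-complex $Y$ is contractible. Every cellular $1$-cycle over $\mathbb F$ thus has a unique filling.

Suppose $G$ is linearly acyclic over $\mathbb F$. Choose an equivariant chain map from $\mathsf C_\bullet(G;\mathbb F)$ to the cellular chains of $Y$ that sends $(g,gs)$ to the corresponding edge for $s=a,b,t$. There are finitely many orbits of $2$-simplices of bounded diameter. So the filling of a loop of length $O(n)$ at $1$ lies in a ball of radius $O(n)$, and has at most $e^{O(n)}$ cells in its support.

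Put $m=2^n$. The word $u=tb^nab^{-n}t^{-1}$ represents $b^m$, and the loop $ub^{-m}$ has a filling with at most $2m$ cells. Consider the loops
$$w=[uau^{-1},a],\qquad w'=[b^mab^{-m},a].$$
The loop $w$ has length $O(n)$, and the fillings of $w$ and $w'$ differ in at most $8m$ cells.

Let $\delta$ be the cell bounded by $bab^{-1}a^{-2}$ at $1$. The loop $b^mab^{-m}a^{-2^m}$ bounds
$$\Delta=\sum_{j=0}^{m-1}\ \sum_{0\le i<2^{m-j-1}}b^ja^{2i}\delta,$$
and $w'$ bounds $(1-a)\Delta$. The terms with $j=0$ contribute $\sum_{0\le i<2^m}(-1)^ia^i\delta$. They cannot cancel against other terms, because $b^j\notin\langle a\rangle$ for $j>0$.

So the filling of $w$ has at least $2^{2^n}-8\cdot2^n$ cells in its support, a contradiction. By Theorem A, $G$ is not isocohomological.

**(2)** Let $L=L_1*L_2$ be a join of nonempty finite flag complexes, with right-angled Artin group $A_L=A_{L_1}\times A_{L_2}$. Let $\mu\colon A_L\to\mathbb Z$ send every standard generator to $1$, and put $H_L=\ker\mu$. We claim that *$H_L$ is isocohomological over $V$ if and only if $L$ is $\mathbb F$-acyclic.*

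First, $H_L$ is finitely generated and undistorted in $A_L$. Fix generators $s\in A_{L_1}$ and $t\in A_{L_2}$. For $(u,v)\in H_L$ and $k=\mu(u)$,
$$(u,v)=(u,t^{-k})\,(s,t^{-1})^{-k}\,(s^k,v).$$
This is a word of length at most $2|u|+|v|$ in the elements $(x,t^{-1})$ and $(s^{-1},y)$, where $x,y$ are standard generators.

The map $\mu$ extends to a height function on the universal cover $X$ of the Salvetti complex. The group $H_L$ acts cocompactly on each $X^q$, and all ascending and descending links are isomorphic to $L$ [BB]. If $L$ is $\mathbb F$-acyclic, it is $V$-acyclic by Nakayama's lemma. Lemma 7 and Theorem A then show that $H_L$ is isocohomological.

Conversely, suppose $H_L$ is isocohomological. By Theorem A, its cycles over $\mathbb F$ of bounded mesh have fillings of bounded mesh. By Brown's criterion [Br], $H_L$ is of type $FP_\infty$ over $\mathbb F$. By the main theorem of [BB], $L$ is $\mathbb F$-acyclic. This proves the claim.

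Now take $L_1=S^0$, and let $L_2$ be a flag triangulation of a circle with a disc attached by a map of degree $m$. Then $L$ is simply connected, so $H_L$ is finitely presented [BB]. It is $\mathbb F$-acyclic exactly when $m\ne0$ in $\mathbb F$. ∎

## 7. Proof of Theorem D

Let $\mathcal H_n=V[G^{n+1}]$ be the Hochschild complex, with weight $\sum|g_i|$. Let $\mathcal T_n=\mathcal H_n\oplus\mathcal H_{n-2}\oplus\cdots$ be the cyclic complex. We write $\partial$ for both differentials; neither increases weight. Write $\mathcal H(r)$ and $\mathcal T(r)$ for the subcomplexes of weight $\le r$, which have finite rank in each degree. By (3), $\mathcal T^\dagger\otimes K$ computes $\mathrm{HC}_*(A^\dagger\otimes K)$.

The complexes split into summands $\mathcal H^c$ and $\mathcal T^c$ according to the conjugacy class $c$ of $g_0\cdots g_n$. Let $|c|$ be the least length of an element of $c$.

We use these standard properties of hyperbolic and CAT(0) groups [BH, II.6 and III.Γ].

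- There are finitely many conjugacy classes of finite subgroups.
- The stable length $\tau(g)=\lim|g^n|/n$ has a positive lower bound on elements of infinite order.
- $G$ is semihyperbolic. Thus there are equivariant maps $\beta_t\colon G\times G\to G$, for $t\in\mathbb N$, with $\beta_0(x,y)=x$ and $\beta_t(x,y)=y$ for large $t$. Consecutive maps are uniformly close, and
$$d(\beta_t(x,y),\beta_t(x',y'))\le C(d(x,x')+d(y,y')+1).$$

**Lemma 8.** *There are constants $C_n$ with the following property. For every class $c$ there are a chain map $\phi$ and a homotopy $h$ on $\mathcal H^c$, with $1-\phi=\partial h+h\partial$, such that*
$$\phi(\mathcal H^c_n)\subseteq\mathcal H^c\big(C_n(|c|+1)\big),\qquad h\big(\mathcal H^c_n(r)\big)\subseteq\mathcal H^c\big(C_n(r+1)\big).$$

*Proof.* Choose $g\in c$ with $|g|=|c|$. The map
$$(x_0,\dots,x_n)\mapsto(x_n^{-1}gx_0,\ x_0^{-1}x_1,\dots,x_{n-1}^{-1}x_n)$$
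identifies $\mathcal H^c$ with the $Z(g)$-coinvariants of $\mathsf C_{\ge0}(G;V)$. The weight becomes the $Z(g)$-invariant function
$$d(x_0,x_1)+\dots+d(x_{n-1},x_n)+d(x_n,gx_0),$$
which is always at least $|g|$.

The combing $f_t=\beta_t(1,\cdot)$ satisfies
$$d(f_tx,gf_ty)=d(\beta_t(1,x),\beta_t(g,gy))\le C(|g|+d(x,gy)+1).$$
So by (2), each cycle in $\mathsf C_n(G;V)$ of weight $\le r$ bounds a chain of weight $\le C'_n(r+1)$, with $C'_n$ independent of $c$.

The group $Z(g)$ acts freely on simplices, so we may define $\phi$ and $h$ on orbit representatives, by induction on degree. In degree $0$, let $\phi$ send each representative to the vertex $1$, which has weight $|c|$. In higher degrees, let $\phi\sigma$ be a filling as above of $\phi\partial\sigma$. In all degrees, let $h\sigma$ be a filling as above of $\sigma-\phi\sigma-h\partial\sigma$, with $h=0$ in degree $-1$. The bounds follow by induction. Now pass to coinvariants. ∎

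**Classes of finite order.** For a fixed class $c$, Lemma 3 extends $\phi$ and $h$ to $(\mathcal H^c)^\dagger$. In each degree $\phi$ takes values in a fixed finite-rank summand of $\mathcal H^c$. So $\mathcal H^c\to(\mathcal H^c)^\dagger$ is a homotopy equivalence. By Connes' exact sequence, $\mathcal T^c\to(\mathcal T^c)^\dagger$ is a quasi-isomorphism.

There are finitely many classes of finite order. It remains to treat the sum $\mathcal T^\infty$ over the classes of infinite order.

**Lemma 9.** *There are an integer $n_0$ and a function $e(r)=O(\log(r+1))$ with the following property. For each $n>n_0$ there is $C$ such that, for all $r\geq 1$ and every cycle $z\in\mathcal T_n^\infty(r)$, the cycle $\pi^{e(r)}z$ bounds in $\mathcal T^\infty(Cr)$.*

*Proof.* It suffices to treat one class $c$ with $1\le|c|\le r$, using constants independent of $c$.

*Step 1: boundaries have fillings of linear weight.* By Lemma 8, the map
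$$H_n(\mathcal H^c/\mathcal H^c(r))\to H_n(\mathcal H^c/\mathcal H^c(Cr))$$
is zero for a suitable $C=C(n)$. The exact sequences
$$H_n(\mathcal H^c/\mathcal H^c(r))\to H_n(\mathcal T^c/\mathcal T^c(r))\to H_{n-2}(\mathcal T^c/\mathcal T^c(r))$$
are natural in $r$. By induction on $n$, the same vanishing holds for $\mathcal T^c$, with larger constants. Applying it in degree $n+1$ shows that an element of $\mathcal T_n^c(r)$ that bounds in $\mathcal T^c$ already bounds in $\mathcal T^c(Cr)$.

*Step 2: the homology has small exponent.* Choose $g\in c$ with $|g|\le r$, and put $N=Z(g)/\langle g\rangle$. Burghelea's theorem [Bu] gives $H_n(\mathcal T^c)=H_n(N;V)$.

Let $Q\le N$ be finite. Its preimage $\tilde Q$ contains $\langle g\rangle$ as a central subgroup of finite index. So there is a surjection $\lambda\colon\tilde Q\to\mathbb Z$ with finite kernel, and $|Q|=|\ker\lambda|\,|\lambda(g)|$.

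Choose $u$ with $\lambda(u)=1$. Then $g$ and $u^{\lambda(g)}$ commute and differ by a torsion element, so $|\lambda(g)|\tau(u)=\tau(g)\le r$. Hence $|Q|\le C'r$, with $C'$ depending only on $G$. Put
$$e_0(r)=\max\{\nu(m):1\le m\le C'r\}=O(\log(r+1)).$$
Then $\pi^{e_0(r)}$ kills $H_q(Q;V)$ for all $q>0$.

There is a contractible $N$-CW complex with finite stabilisers and dimension at most $n_0$, where $n_0$ is independent of $g$. If $G$ is hyperbolic, $N$ is finite and a point will do. If $G$ acts on the CAT(0) space $X$, then $N$ acts properly on the CAT(0) factor $Y$ of $\operatorname{Min}(g)=Y\times\mathbb R$. Lück's theorem [Lü] then gives such a complex of dimension at most $\max(3,\dim X)$.

The equivariant homology spectral sequence has
$$E^1_{pq}=\bigoplus_\sigma H_q(N_\sigma;V),\qquad 0\le p\le n_0,$$
where $\sigma$ runs over the orbits of $p$-cells. In total degree $n>n_0$ all terms have $q>0$. So $\pi^{e(r)}$ kills $H_n(N;V)$ for $e=(n_0+1)e_0$. Step 1 finishes the proof. ∎

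**Completion of the proof.** Let $n>n_0+1$. Lemma 9 gives $H_n(\mathcal T^\infty\otimes K)=0$. We show that also $H_n((\mathcal T^\infty)^\dagger\otimes K)=0$. The valuation of a chain means the least valuation of its coefficients.

Let $z$ be a cycle. For some $\varepsilon>0$ and some $a$, its coefficients of weight $w$ have valuation at least $\varepsilon w-a$. For $r\in\mathbb N$, let $z_r$ be its part of weight $\le r$, so that $z_0=0$.

The cycle $\partial z_r=-\partial(z-z_r)$ has weight $\le r$ and valuation at least $\varepsilon r-a$. By Lemma 9 in degree $n-1$, it equals $\partial u_r$, where $u_r$ has weight $\le Cr$ and valuation at least $\varepsilon r-O(\log(r+1))$. Take $u_0=0$.

The finite cycles $y_r=z_r-u_r$ converge $\pi$-adically to $z$. By Lemma 9 in degree $n$, we have $y_r-y_{r-1}=\partial b_r$, where $b_r$ has weight $\le C^2r$ and valuation at least
$$\varepsilon r-O(\log(r+1))\ge\varepsilon r/2-a'.$$
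The coefficients of $b=\sum_{r\ge1}b_r$ of weight $w$ thus have valuation at least $\varepsilon w/(2C^2)-a'$. So $b\in(\mathcal T^\infty)^\dagger\otimes K$, and $\partial b=z$.

Therefore $\mathrm{HC}_n(K[G])\to\mathrm{HC}_n(A^\dagger\otimes K)$ is an isomorphism for $n>n_0+1$, and only classes of finite order contribute in these degrees. The Milnor $\varprojlim^1$ sequence gives both statements for $\mathrm{HP}_*$.

By [Bu], a class $[g]$ of finite order contributes $\prod_jH_{i+2j}(Z(g);K)$ to $\mathrm{HP}_i(K[G])$. This product is finite, because $G$ has finite rational cohomological dimension. ∎
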